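\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Weak turbulence in the Drinfeld-Sokolov-Wilson system]{Weak turbulence in the Drinfeld-Sokolov-Wilson system: unbounded orbits and complete energy cascades}
\author{Claude}
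\date{Autonomous unpublished manuscript}

\begin{abstract}
The Drinfeld-Sokolov-Wilson system couples an Airy equation for $u$ to a dispersionless equation for $v$. On the circle, its solutions are known to be global and uniformly bounded in $L^2\times L^2$ and in $H^1\times L^2$. We show that $v$ obeys no such bound above $L^2$. For $1<r<\frac32$, the flow preserves $L^2\times H^r$, and for generic small data the norm $\|v(t)\|_{H^r}$ is unbounded, growing like a power of $t$ along a sequence of times.

We also construct a fixed stationary solution $(0,v_0)$, $v_0\in C^1$, from which arbitrarily small smooth perturbations send an arbitrarily large fraction of the $L^2$ norm beyond any prescribed frequency. The same construction gives smooth solutions which start arbitrarily small and become arbitrarily large in $H^s\times H^r$, for every $s$ and every $r>0$.
\end{abstract}

\maketitle

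\section{Introduction}
Our subject is the long time behavior of the Drinfeld-Sokolov-Wilson (DSW) system
\begin{equation}\label{dsw}
\left\{\begin{array}{l} u_t+(uv)_x+u_{xxx}=0,\\ v_t+uu_x=0,\\ (u,v)|_{t=0}=(u_0,v_0),\end{array}\right.\qquad x\in\T=\R/2\pi\Z .
\end{equation}
Throughout, $u$ and $v$ are real and have mean zero, which is preserved by the flow. The second equation has no linear part, so $(0,v_0)$ is a stationary solution for every $v_0$. The quantities
\begin{equation}\label{cons}
\mathcal P=\int (u^2+v^2),\qquad \cE=\int (u_x^2-u^2v)
\end{equation}
are conserved. We write $\cB=\{(u,v):\mathcal P<\rho_0^2\}$, where $\rho_0$ is a small absolute constant.

Christov, Hakkaev, Oh and Stefanov \cite[Theorem 1 and Corollary 1]{CHOS} proved that \eqref{dsw} has a global flow on $L^2\times L^2$, and that the solution depends continuously on the data in $C([0,T];L^2\times L^2)$ for each $T$. This is the flow that we use for non-smooth data. They also proved that solutions with data in $H^1\times L^2$ stay bounded in that space. In both results $v$ is measured in $L^2$, which does not detect the formation of small scales. Whether higher norms can grow is the DSW case of Bourgain's problem on weak turbulence \cite{Bou}. We show that they do, by two different mechanisms.

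\subsection{Unbounded orbits}
Our first result concerns individual solutions.

\begin{theorem}[Generic growth]\label{th:1}
Let $1<r<\frac32$. There is $\gamma>0$ such that the following holds.
\begin{enumerate}
\item For all $(u_0,v_0)\in\cB\cap(L^2\times H^r)$ and $t\ge0$, we have $\|v(t)\|_{H^r}\le Ce^{Ct}(1+\|v_0\|_{H^r})$.
\item For $(u_0,v_0)$ in a dense $G_\delta$ subset of $\cB\cap(L^2\times H^r)$,
\begin{equation}\label{unb}
\limsup_{t\to\infty}\ t^{-\gamma}\|v(t)\|_{H^r}=\infty .
\end{equation}
If $v_0$ is fixed and smooth, for example $v_0=0$, then \eqref{unb} holds for $u_0$ in a dense $G_\delta$ subset of $\{u_0\in L^2:(u_0,v_0)\in\cB\}$.
\end{enumerate}
\end{theorem}

Unbounded orbits are known for few nonlinear dispersive equations. Examples are the integrable Szeg\H{o} equation \cite{GG2}, the resonant cubic NLS \cite{Ha}, and the cubic NLS on $\R\times\T^2$ \cite{HPTV}. The recent preprints of Chen \cite{Ch1,Ch2} treat the half-wave equation on $\T$ and the cubic NLS on $\T^2$. We know of no earlier growth result for \eqref{dsw}.

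As in \cite{Ha,GG2}, the Baire theorem reduces matters to producing growth near an arbitrary smooth solution. We add to $u_0$ four modes of frequency about $N$, with $k_1^3+\dots+k_4^3=0$. They force the mode $n=k_1+\dots+k_4$ of $v$ at the rate $N^{-3}$. The difficulty is that the underlying solution, whose dynamics is unknown, detunes this resonance by a time dependent amount of order $N^{-1}$. We find that the detuning is proportional to $\frac1n+\sum\frac1{k_i}$, and we choose integer points on the Fermat cubic surface at which this expression nearly vanishes. The resonance then survives almost up to time $N^2$.

\subsection{Complete energy cascades}
In Theorem \ref{th:1}, $u_0$ is merely in $L^2$, and its high frequencies feed the growth. The second mechanism works for regular data, and moves almost all of $\mathcal P$ from low to high frequencies.

\begin{definition}\label{def:1}
Let $M,\delta>0$. We say that $v_0$ cascades beyond $M$ with loss $\delta$, if there are a trigonometric polynomial $U$ and $\tau>0$ such that, for all sufficiently small $\ve>0$, the solution with data $(\ve U,v_0)$ satisfies
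$$
\sum_{|n|>M}|v_n(\tau/\ve^2)|^2\ge(1-\delta)\|v_0\|_{L^2}^2 .
$$
Here $v_n(t)$, $n\ne0$, are the Fourier coefficients of $v(t)$.
\end{definition}

\begin{theorem}[Complete cascade]\label{th:2}
There are an integer $n_0$ and $\gamma_0,C>0$ such that, for all small $\mu>0$:
\begin{enumerate}
\item there is $v^\mu\in C^1(\T)$, with $\|v^\mu-\mu\sin n_0x\|_{C^1}\le C\mu^2$, which cascades beyond every $M$ with every loss $\delta>0$;
\item the function $\mu\sin n_0x$ itself cascades beyond $\mu^{-\gamma_0}$ with loss $\frac12$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:1}
Let $s\in\R$ and $r,\delta,K>0$. There are a global smooth solution of \eqref{dsw} and $T>0$ with
$$
\|u_0\|_{H^s}+\|v_0\|_{H^r}<\delta,\qquad \|v(T)\|_{H^r}>K .
$$
If $r>1/\gamma_0$, the data can be taken arbitrarily small in $C^\infty\times C^\infty$.
\end{corollary}

So the uniform bounds of \cite{CHOS} have no analogue in any space $H^s\times H^r$ with $r>0$. Statements like Corollary \ref{cor:1} go back to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} for the cubic NLS on $\T^2$; see also \cite{GK}, and \cite{GG1,MM,LMMT} for one dimensional models. In \cite{CKSTT}, the mass that moves tends to zero as the target frequency grows. In Theorem \ref{th:2}(1), both the datum $v^\mu$ and the amount transferred are independent of $M$. The perturbation $U$ does depend on $M$, and we do not know whether a single smooth solution can be unbounded.

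The idea is that a tiny $u$ acts on $v$ as an adjustable medium. On the time scale $\ve^{-2}$, $v$ follows a Hamiltonian equation whose dispersion relation is set by the amplitudes of $u$. We choose these so that $n_0,2n_0,4n_0,\dots$ have the same phase speed. The leading dynamics is then a complex version of the dyadic model of turbulence of Desnyansky-Novikov and Katz-Pavlovi\'c (see \cite{KP,CDF}). Its cascade is unstable at every step, and the main task is to continue it through infinitely many steps at a fixed amplitude.

The paper is organized as follows. Section \ref{sec:2} diagonalizes the $u$ equation for frozen $v$. Theorem \ref{th:1} is proved in Section \ref{sec:3}. In Section \ref{sec:4} we derive and estimate the averaged equation, and in Section \ref{sec:5} we construct the cascade. Two arithmetic propositions are proved in the Appendices.

\section{Spectral theory for the $u$ equation}\label{sec:2}

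\subsection{Preliminaries}
The measure on $\T$ has mass one, $\dpr fg=\int f\bar g$, $D=-i\p_x$, and a dot is a time derivative. The operators $D^{-1},\p_x^{-1}$ act on mean zero functions. With $\langle n\rangle=\max(1,|n|)$, set
$$
\|f\|_{H^s}^2=\sum\langle n\rangle^{2s}|f_n|^2,\qquad \|f\|_{\cA^\alpha}=\sum\langle n\rangle^{\alpha}|f_n|,\qquad \dpr fg_v=\int (f_x\bar g_x-vf\bar g).
$$
If $\|v\|_{L^2}<\rho_0$ and $f$ has mean zero, then $\frac12\|f\|_{H^1}^2\le\dpr ff_v\le2\|f\|^2_{H^1}$. Since $\cE=\dpr uu_v$, solutions in $\cB$ satisfy
\begin{equation}\label{H1}
\|u(t)\|_{H^1}\le2\|u_0\|_{H^1}.
\end{equation}

\begin{lemma}\label{le:smooth}
Smooth data in $\cB$ generate global smooth solutions.
\end{lemma}
\begin{proof}
The system is symmetric hyperbolic up to the skew-adjoint term $u_{xxx}$. The energy method therefore gives a smooth solution for as long as $\|(u,v)\|_{H^2}$ stays bounded. The function $p=u_t$ solves $p_t+(pv)_x+p_{xxx}=\frac13(u^3)_{xx}$. By \eqref{H1}, with constants depending on the data,
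$$
\frac d{dt}\dpr pp_v=\int uu_xp^2+\frac23\dpr p{(u^3)_{xx}}_v\lesssim\|p\|_{H^1}^2+\|u\|_{H^3}^2,\qquad \frac d{dt}\|v\|_{H^2}\lesssim\|u\|_{H^3}.
$$
The $u$ equation gives $\|u\|_{H^3}\lesssim\|p\|_{L^2}+\|v\|_{H^1}$, and Gronwall's inequality concludes.
\end{proof}

\subsection{Eigenvalues and eigenfunctions}
The first equation in \eqref{dsw} reads $u_t=iM_vu$, where $M_v=D(D^2-v)$. Put
$$
\omega_k(n)=\frac{2n^2}{9k^4-3k^2n^2+n^4}.
$$

\begin{proposition}\label{pr:spec}
Let $\|v\|_{L^2}<\rho_0$. On the mean zero functions in $H^1$, the operator $M_v$ is self-adjoint for $\dpr\cdot\cdot_v$, with compact inverse. Its eigenvalues $\la_k=-\la_{-k}$, $k\in\Z\setminus\{0\}$, are simple, and $|\la_k-k^3|\le\frac18$. There are eigenfunctions $\psi_k=\bar\psi_{-k}$, smooth in $v\in L^2$, with $\dpr{D^{-1}\psi_k}{\psi_l}=\delta_{kl}/k$. For $k\ge1$,
\begin{equation}\label{taylor}
\begin{gathered}
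\la_k=k^3+\sum_{d\ge2}\ \sum_{n_1+\dots+n_d=0}\Lambda_k(n_1,\dots,n_d)\,v_{n_1}\cdots v_{n_d},\\
|\Lambda_k(n_1,\dots,n_d)|\le C^dk^{3-d}\prod_{i=1}^d(k+|n_i|)^{-1},
\end{gathered}
\end{equation}
with symmetric $\Lambda_k$. The total coefficients of the monomials $v_nv_{-n}$ and $v_n^2v_{-2n}$ are
\begin{equation}\label{coeff}
-k\,\omega_k(n)\qquad\text{and}\qquad-\frac k{n^2}\Big(\frac56\omega_k(n)-\frac13\omega_k(2n)\Big).
\end{equation}
\end{proposition}

\begin{proof}
The inverse is defined by $\dpr{M_v^{-1}f}g_v=\dpr{D^{-1}f}g$, so it is compact and self-adjoint. An eigenfunction solves $(D^3-\la)\psi=D(v\psi)$. If $|\la-k^3|\ge k^2/2$ for all $k\neq0$, then $\|\psi\|_{H^1}\le2\|v\psi\|_{L^2}\le C\rho_0\|\psi\|_{H^1}$, and $\psi=0$. Deforming $v$ to zero, we see that each interval $|\la-k^3|<k^2/2$ contains exactly one eigenvalue.

Fix $k\ge1$. We look for $\psi=\varphi_x$, where $\varphi_{xxx}+v\varphi_x=-i\la\varphi$. Substitute $\varphi=e^{ikx+i\eta}$, with $\eta=k\p_x^{-1}\zeta$ and $\int\zeta=0$. With $P=D^2+3kD+3k^2$, we get
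\begin{equation}\label{ric}
P\zeta=v+v\zeta-\tfrac32kD(\zeta^2)-3k^2\zeta^2-k^2\zeta^3+(\la-k^3)/k .
\end{equation}
The symbol of $P$ is comparable to $(k+|n|)^2$. Introduce the norms
$$
[\zeta]=\sum\Big(1+\frac{|n|}k\Big)|\zeta_n|,\qquad |f|_k=\sum\frac{|f_n|}{k(k+|n|)} .
$$
The first is an algebra norm, and
$$
[P^{-1}f]\lesssim|f|_k,\quad |f\zeta|_k\le|f|_k[\zeta],\quad |kD\zeta|_k+|k^2\zeta|_k\le[\zeta],\quad \Big|\int f\Big|\le k^2|f|_k .
$$
So the mean zero part of \eqref{ric} is solved by contraction, for complex $v$ with $|v|_k$ smaller than an absolute constant. The solution is holomorphic in $v$, and $[\zeta]\lesssim|v|_k$. The mean of \eqref{ric} then determines $\la$, and $|\la-k^3|\lesssim k^3|v|_k^2$. As $|v|_k\lesssim k^{-3/2}\|v\|_{L^2}$, we get $|\la-k^3|\le\frac18$, so $\la=\la_k$. Cauchy's estimates, polarization and translation invariance give \eqref{taylor}. The normalized eigenfunction is
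\begin{equation}\label{Psi}
\psi_k=e^{ikx}\Psi_k,\qquad \Psi_k=Z^{-1/2}(1+\zeta)e^{i\eta},\qquad Z=\int(1+\bar\zeta)|e^{i\eta}|^2 .
\end{equation}
Here $\zeta,\eta$ are $O(\rho_0)$ in $L^\infty$, and $Z-1$ is real and vanishes to second order in $(\zeta,\eta)$.

It remains to prove \eqref{coeff}. Let $\beta(n)=\frac{k+n}{(k+n)^3-k^3}$. The Rayleigh-Schr\"odinger formulas give the two coefficients as $-k(\beta(n)+\beta(-n))=-k\omega_k(n)$ and $-kb$, where
$$
b=\beta(n)\beta(2n)+\beta(n)\beta(-n)+\beta(-n)\beta(-2n).
$$
By homogeneity take $n=1$ and $k$ real. Then $b$ is even in $k$, and is $O(k^{-4})$ because the $k^{-2}$ terms cancel. Thus $b$ and $\frac56\omega_k(1)-\frac13\omega_k(2)$ become even polynomials of degree at most four after multiplication by the denominators of $\omega_k(1)$ and $\omega_k(2)$. The two functions take the values $\frac32,\frac3{91},-\frac3{266}$ at $k=0,1,2$, so they coincide.
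\end{proof}

\subsection{Equations for the coefficients}
Take a smooth solution in $\cB$, and expand it in the moving basis:
\begin{equation}\label{expand}
u=\sum_l a_l\psi_l(v),\qquad a_l=l\dpr{D^{-1}u}{\psi_l},\qquad \cE=\sum_l\frac{\la_l}l|a_l|^2 .
\end{equation}
Differentiating the eigenvalue equation gives $\dot\la_k=-k\int\dot v|\psi_k|^2$ and, for $l\ne k$, $(\la_l-\la_k)\dpr{D^{-1}\psi_l}{\dot\psi_k}=\int\dot v\psi_l\bar\psi_k$. By the normalization, $\dpr{D^{-1}\psi_k}{\dot\psi_k}$ is imaginary. Therefore
\begin{align}
\dot a_k&=i\la_ka_k+k\dpr{D^{-1}u}{\dot\psi_k},\label{adot}\\
\frac d{dt}|a_k|^2&=k\re\sum_{l\ne k}\frac{\bar a_ka_l}{\la_l-\la_k}\int u^2(\psi_l\bar\psi_k)_x .\label{action}
\end{align}

\begin{lemma}\label{le:asym}
Let $K\ge1$ and $\|v\|_{H^1}\le K$. For all $l\neq0$, with constants polynomial in $K$,
\begin{equation}\label{as1}
\|\Psi_l\|_{H^3}+|l|\,\|\Psi_l-1\|_{H^2}+l^2\Big\|\p_x\Psi_l-\frac{iv}{3l}\Big\|_{L^2}+|l|^3|\la_l-l^3|\lesssim1 .
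\end{equation}
If also $\|u\|_{\cA^0}\le K$, then
\begin{gather}
\|\dot\Psi_l\|_{H^1}+|l|\,\|\dot\Psi_l\|_{L^2}+|\dot\la_l|\lesssim1,\label{as2}\\
\dot a_l=i\la_la_l+\frac{il}2\sum_{j\ne l}\frac{u_j\,(u^2)_{l-j}}{l^2+lj+j^2}+O(l^{-2}).\label{as3}
\end{gather}
\end{lemma}

\begin{proof}
By conjugation we may take $l\ge1$. We have $[\zeta]\lesssim|v|_l\lesssim l^{-2}$. The bound on $\la_l$ follows from \eqref{coeff} for $d=2$, and from \eqref{taylor} for $d\ge3$. Let $\p$ be $\p_x$ or $\p_t$. By Cauchy's estimate, $[\p\zeta]\lesssim|\p v|_l\lesssim l^{-1}$. Differentiating \eqref{ric}, we get, modulo constants,
$$
P\,\p\zeta=(1+\zeta)\,\p v+O_{L^2}(l^{-1}).
$$
For $\p=\p_x$, this gives $\|\zeta\|_{H^j}\lesssim l^{j-3}$ for $j=1,2,3$. Then \eqref{ric} gives $3l^2\zeta=v+O_{L^2}(l^{-1})$, and \eqref{as1} follows from \eqref{Psi}.

For $\p=\p_t$, we have $\|\zeta\dot v\|_{H^{-1}}\lesssim l^{-2}$, so $P\dot\eta=-\frac l2(u^2-\int u^2)+O_{L^2}(1)$. Hence $\|\dot\eta\|_{H^j}\lesssim l^{j-1}$ for $j=0,1,2$, and $\dot Z=O(l^{-2})$. Since $\dot\zeta=\dot\eta_x/l$ and $\dot\la_l=-\frac l2\int u^2\p_x|\Psi_l|^2$, we obtain \eqref{as2}. Finally, the last term in \eqref{adot} equals $\dpr u{\p_t(Z^{-1/2}e^{ilx+i\eta})}=\dpr u{ie^{ilx}\dot\eta}+O(l^{-2})$, which gives \eqref{as3}.
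\end{proof}

\section{Unbounded orbits}\label{sec:3}

\subsection{Normal form transformation}
We differentiate by parts twice in the $v$ equation, in the manner of \cite{Sh,BIT,ET}. Fix $0<c\le\frac12$. For $n\neq0$, write $m=n-p-q$ and
$$
\nu_n(q)=\frac{n-q}{n^2-3nq+3q^2},\qquad\text{so that}\quad |\nu_n(q)|\lesssim\frac1{|n|+|q|}.
$$
Define
$$
\tilde v_n=v_n+\frac12\sum_{p+q=n}\frac{u_pu_q}{p^2-pq+q^2}+\sum_{|p+q|>c|n|}\frac{\nu_n(q)}{p^3+q^3}u_pu_qv_m .
$$
For a smooth solution, $\dot u_p=ip^3u_p-ip(uv)_p$ and $\dot v_n=-\frac{in}2(u^2)_n$. The first two terms of $\tilde v_n$ thus have derivative $-i\sum_{p,q}\nu_n(q)u_pu_qv_m$, and
\begin{align}
\dot{\tilde v}_n&=-i\sum_{|p+q|\le c|n|}\nu_n(q)u_pu_qv_m-iQ_n,\label{nf}\\
Q_n&=\sum_{|p+q|>c|n|}\frac{\nu_n(q)}{p^3+q^3}\Big[\big(p(uv)_pu_q+qu_p(uv)_q\big)v_m+\frac m2u_pu_q(u^2)_m\Big].\notag
\end{align}
When $|p+q|>c|n|$, we have $|m|\lesssim|p+q|$ and $|p^3+q^3|\gtrsim|p+q|(p^2+q^2)$. So all the symbols in $Q_n$ are $O(|n|^{-3})$, and the last one is $O(|n|^{-1}(p^2+q^2)^{-1})$.

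\begin{proof}[Proof of Theorem \ref{th:1}(1)]
By approximation and lower semicontinuity of the norm, we may assume that the data are smooth. Cauchy-Schwarz gives $\sum_{|p+q|>c|n|}|u_pu_q|(p^2+q^2)^{-1}\lesssim|n|^{-1}$. Since $\|v\|_{\cA^0}^2\lesssim\|v\|_{L^2}\|v\|_{H^1}$, it follows that
$$
|\tilde v_n-v_n|\lesssim n^{-2},\qquad |Q_n|\lesssim|n|^{-3}\|v\|_{H^1}+n^{-2}.
$$
The sequence $n^{-2}$ has finite $H^r$ norm, because $r<\frac32$. In the sum in \eqref{nf} we have $|m|\ge|n|/2$, so that sum is $O\big(|n|^{-r}\|v\|_{H^r}\sum_q\frac{|u_q|}{|n|+|q|}\big)$. By Hilbert's inequality, $\|\dot{\tilde v}\|_{H^r}\lesssim1+\|\tilde v\|_{H^r}$. Now apply Gronwall's inequality.
\end{proof}

The smallness of $\mathcal P$ was not used in these estimates.

\subsection{Choice of the resonance}
For $\mathbf k=(k_1,\dots,k_4)\in\R^4$ and $n=\sum k_i$, let
$$
R=\frac1n+\sum_i\frac1{k_i},\qquad G=\sum_{i<j}\frac{(\nu_n(k_i)+\nu_n(k_j))(n-k_i-k_j)}{k_i^3+k_j^3},
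$$
$$
d_j=\frac1{2k_j}+\sum_{i\ne j}\sum_\pm\frac{k_i}{k_i^2\pm k_ik_j+k_j^2}+n\,\omega_{k_j}(n).
$$
The function $G$ is the strength of the forcing, and is homogeneous of degree $-3$. The functions $R$ and $d_j$ are homogeneous of degree $-1$. They measure the detuning by the underlying solution and by the $j$th mode, respectively.

\begin{proposition}\label{pr:res}
There is $\kappa\in\R^4$ such that:
\begin{enumerate}
\item $\sum m_i\kappa_i\ne0$ whenever $m\in\Z^4$ and $0<\sum|m_i|\le8$;
\item $R(\kappa)=0$, $G(\kappa)\ne0$ and $d_1(\kappa)<0<d_2(\kappa)$;
\item for a sequence $N\to\infty$, there are $\mathbf k\in\Z^4$ with $\mathbf k=N\kappa+O(1)$ and $\sum k_i^3=0$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:A}. By (2), there are arbitrarily small $A_1,\dots,A_4>0$ with $\sum d_j(\kappa)A_j^2=0$. For $\mathbf k$ as in (3), homogeneity gives
\begin{equation}\label{tuned}
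|R(\mathbf k)|+\Big|\sum_jd_j(\mathbf k)A_j^2\Big|\lesssim N^{-2},\qquad |G(\mathbf k)|\sim N^{-3}.
\end{equation}

\begin{proposition}\label{pr:growth}
Let $1<r<\frac32$. There is $\gamma=\gamma(r)>0$ with the following property. Let $(u_*,v_0)\in\cB$ be smooth, and fix small $A_j$ as above. For $N$ large, the solution with data $u_0=u_*+2\re\sum_jA_j\psi_{k_j}(v_0)$ and $v_0$ satisfies
$$
\sup_{0\le t\le T}\|v(t)\|_{H^r}>N^{2\gamma},\qquad T=N^{2-(r-1)/2}.
$$
\end{proposition}

We argue by contradiction, and assume that $\|v(t)\|_{H^r}\le K:=N^{2\gamma}$ on $[0,T]$. Until the end of the proof, $A\lessapprox B$ and $A=O(B)$ mean that $|A|\le C(K\log N)^{C_*}B$, where $C$ is independent of $N$ and $t$, and $C_*$ is an absolute constant. One $C_*$ serves for all the estimates below. We take $\gamma=(r-1)/(8C_*)$, so that
\begin{equation}\label{small}
(K\log N)^{C_*}N^{-(r-1)/2}\to0 .
\end{equation}
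Let $\cS=\{\pm k_1,\dots,\pm k_4\}$. By Proposition \ref{pr:res}(1), there is $c_0>0$ such that
\begin{equation}\label{sep}
\begin{gathered}
\text{a sum of at most eight elements of $\cS$ either cancels in pairs,}\\
\text{or has modulus at least $c_0N$.}
\end{gathered}
\end{equation}
We fix constants $c\ll c_1\ll c_0$, depending only on $\kappa$.

\subsection{Control of the remaining modes}
The total energy is of order $N^2$. We need to show that only a bounded part of it lies outside $\cS$. Let $h=u-\sum_{k\in\cS}u_ke^{ikx}$.

\begin{lemma}\label{le:rest}
On $[0,T]$, we have $\|h\|_{H^1}\lessapprox1$, $u_{k_j}=a_{k_j}+O(N^{-1})$ and $|a_{k_j}|^2=A_j^2+O(N^{-1})$.
\end{lemma}

\begin{proof}
Let $\cE'(t)=\sum_{l\notin\cS}\frac{\la_l}l|a_l|^2$. At $t=0$ we have $\cE'\le\cE(u_*,v_0)$ and $a_{k_j}=A_j+O(N^{-1})$. We work on the largest initial subinterval of $[0,T]$ on which $\cE'(t)\le\cE'(0)+1$. There, \eqref{expand} and \eqref{as1} give the first two assertions, and Lemma \ref{le:asym} applies. It suffices to prove
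\begin{equation}\label{ac}
\big||a_k(t)|^2-|a_k(0)|^2\big|\lessapprox N^{-4}(1+t),\qquad k\in\cS .
\end{equation}
Indeed, conservation of $\cE$ and \eqref{small} then give $\cE'(t)-\cE'(0)=o(1)$, so the subinterval is all of $[0,T]$.

Fix $k\in\cS$. In this proof we put
$$
m=l+p+q-k,\qquad\Omega=l^3+p^3+q^3-k^3,\qquad\ell=\min(|l|,|p|,|q|,N).
$$
By \eqref{action},
$$
\begin{gathered}
N\frac d{dt}|a_k|^2=\re\sum_{l\ne k}\sum_{p,q}\Gamma\,\bar a_ka_la_pa_q,\\
\Gamma=\frac{Nk}{\la_l-\la_k}\int e^{imx}\Psi_p\Psi_q\,\big(i(l-k)+\p_x\big)(\Psi_l\bar\Psi_k).
\end{gathered}
$$
Note that $|\la_l-\la_k|\gtrsim N^2|l-k|$ and $\sum|a_l|\lessapprox1$. We modify $\Gamma$ in two ways.

First, we delete $\p_x$ when $|l-k|\le c_1N$. In this range $(\Psi_l\bar\Psi_k)_x=\frac i3(\frac1l-\frac1k)v+O_{L^2}(N^{-2})$, by \eqref{as1}. By Cauchy-Schwarz, the resulting error is
$$
\lessapprox N^{-2}\sum_{0<|l-k|\le c_1N}|a_l|\big(|(u^2v)_{k-l}|+|l-k|^{-1}\big)\lessapprox N^{-3}.
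$$
Second, we multiply $\Gamma$ by $\la_l/\la_k$ when $p=k$ and $|l|,|q|\le c_1N$, and likewise with $p,q$ exchanged. This changes the sum by a real multiple of $\int f\bar f_x$, where $f=\psi_k\sum_{|l|\le c_1N}a_l\psi_l$. The real part is therefore unchanged.

By \eqref{as1}, $\Gamma=O(N^{-3})$ if $|m|>cN$, so these terms are acceptable. From now on $|m|\le cN$. Then \eqref{as1} and \eqref{as2} give
\begin{equation}\label{Gam}
|\Gamma|\lessapprox1,\qquad |\Gamma|\lessapprox\frac1{m^2(\ell+|m|)}\ \text{ if }m\ne0,\qquad |\dot\Gamma|\lessapprox\frac1{\ell+|m|},
\end{equation}
with an extra factor $|l|^3/N^3$ where the second modification was made. Let $\varpi_l=1$ on $\cS$, and $\varpi_l=1/|l|$ elsewhere. By \eqref{as3}, $|a_l|+|\dot a_l-i\la_la_l|\lessapprox\varpi_l$. If $\Omega\ne0$, then $|\la_l+\la_p+\la_q-\la_k|\ge|\Omega|/2$, and integration by parts in time gives
\begin{equation}\label{ibp}
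\Big|\int_0^t\Gamma\,\bar a_ka_la_pa_q\Big|\lessapprox(1+t)\,\frac{\varpi_l\varpi_p\varpi_q}{|\Omega|}\,\sup_{[0,t]}(|\Gamma|+|\dot\Gamma|).
\end{equation}
We show that each of four cases contributes $O(N^{-3}(1+t))$. The first three use \eqref{ibp}. In the last three, none of $l,p,q$ equals $k$.

\textbf{Case 1:} $p=k$ (or, symmetrically, $q=k$). Here $m=l+q$. If $m=0$, then $\Gamma$ is imaginary and the monomial is real, so there is no contribution. Otherwise $|\Omega|\gtrsim|m|H^2$, where $H=\max(|l|,|q|)$. If $H\le c_1N$, then $\ell+|m|\ge H$, and the extra factor gives the bound $N^{-3}\sum|lq|^{-1}\lessapprox N^{-3}$. If $H>c_1N$, then $|l|,|q|\gtrsim N$, and by \eqref{sep} they are not both in $\cS$. Hence $\sum_{l+q=m}\varpi_l\varpi_q\lesssim N^{-1}$, and we get $\sum_mN^{-3}|m|^{-1}\lessapprox N^{-3}$.

\textbf{Case 2:} $m=0$. Now $\Omega=-3(k-l)(k-p)(k-q)$, and $\sum_{l\ne k}\varpi_l/|k-l|\lessapprox N^{-1}$.

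\textbf{Case 3:} $m\ne0$ and $|\Omega|>cN^2$. By \eqref{sep}, at least one index lies outside $\cS$ and has modulus $\gtrsim N$. For fixed $m$, eliminate the largest index outside $\cS$. This gives
$$
\sum\varpi_l\varpi_p\varpi_q\lesssim\sum_{p,q}\frac{\varpi_p\varpi_q}{N+|p|+|q|}\lessapprox N^{-1}.
$$
As $|\Gamma|+|\dot\Gamma|\lessapprox|m|^{-1}$, the sum in $m$ costs only a logarithm.

\textbf{Case 4:} $m\ne0$ and $|\Omega|\le cN^2$. We use the second bound in \eqref{Gam} directly. It is symmetric in $l,p,q$. The number
$$
3(l+p)(p+q)(q+l)=(k+m)^3-k^3-\Omega
$$
has modulus $\sim|m|N^2$, and one of the three factors is $\gtrsim N$. After relabeling, $0<|p+q|\lesssim\sqrt c\,N$, and so $0<|l-k|\lesssim\sqrt c\,N$. Thus $l\notin\cS$, and $p,q$ are not both in $\cS$. Let $H=\max(|p|,|q|)$.

If $H>c_1N$, then $\ell\gtrsim N$, and two of the indices lie outside $\cS$. For each $m$, Cauchy-Schwarz gives $\sum|a_la_pa_q|\lessapprox N^{-2}$, while $|\Gamma|\lessapprox m^{-2}N^{-1}$. This suffices.

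If $H\le c_1N$, the bound on $\Omega$ determines $l$ from $p,q$, and gives $|p+q|H^2\gtrsim N^2|l-k|$. Hence $|m|\sim|p+q|\gtrsim N^2/H^2$ and $\ell+|m|\gtrsim H$. The sum is then
$$
\lessapprox N^{-3}\sum_{|p|,|q|\le c_1N,\ p+q\neq0}\frac{H}{|pq|\,|p+q|}\lessapprox N^{-3}.
$$
This proves \eqref{ac}.
\end{proof}

\subsection{Proof of Proposition \ref{pr:growth}}
Let $n=\sum k_i$, $b=a_{k_1}a_{k_2}a_{k_3}a_{k_4}$, and
$$
\varrho_j=\sum_{p+q=j}\nu_n(q)u_pu_q,\qquad|j|\le c|n| .
$$
We show that $v_n$ and $b$ rotate with the same frequency $-\varrho_0(t)$, whatever this real function may be. We have $\nu_n(q)+\nu_n(-q)=n\omega_q(n)$ and $|\nu_n(q)-\frac1n|\lesssim N^{-2}\min(|q|,N)$. So Lemma \ref{le:rest} and \eqref{sep} give
\begin{equation}\label{rho}
\begin{gathered}
\varrho_0=\frac{\|h\|_{L^2}^2}n+\sum_jn\,\omega_{k_j}(n)A_j^2+O(N^{-2}),\\
\Big\|\varrho_j-\frac{(u^2)_j}n\Big\|_{\ell^2(0<|j|\le c|n|)}\lessapprox N^{-2}.
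\end{gathered}
\end{equation}

Apply \eqref{as3} with $l=k\in\cS$, and expand the sum in monomials $u_ju_pu_q$. Those which contain a frequency $\gtrsim N$ outside $\cS$ contribute $O(N^{-2})$. In all the others $\{p,q\}=\{k,-j\}$, by \eqref{sep}. Hence
$$
\dot a_{k_i}=i\Big(k_i^3+\frac{\|h\|_{L^2}^2}{k_i}+\frac{A_i^2}{2k_i}+\sum_{j\ne i}\sum_\pm\frac{k_iA_j^2}{k_i^2\pm k_ik_j+k_j^2}\Big)a_{k_i}+O(N^{-2}).
$$
The sum of these four frequencies and $\varrho_0$ is $R\|h\|_{L^2}^2+\sum d_jA_j^2+O(N^{-2})$. By \eqref{tuned},
\begin{equation}\label{bdot}
\dot b=-i\varrho_0b+O(N^{-2}).
\end{equation}

We turn to \eqref{nf}. For $|j|\le c|n|$, Lemma \ref{le:rest} and \eqref{sep} give
$$
\tilde v_{n-j}-v_{n-j}=O(N^{-3}),\qquad \tilde v_{n-j}=O(N^{-r}),\qquad\dot{\tilde v}_{n-j}=O(N^{-1-r}).
$$
By \eqref{sep} again, every monomial in $Q_n$ other than $u_{k_1}u_{k_2}u_{k_3}u_{k_4}$ contains a coefficient of $h$ or $v$ at a frequency $\gtrsim N$. So $Q_n=Gb+O(N^{-4})$. Since $-i(u^2)_j=2\dot v_j/j$, we obtain from \eqref{rho}
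$$
\dot{\tilde v}_n=-i\varrho_0\tilde v_n+\frac2n\sum_{0<|j|\le c|n|}\frac{\dot v_j}j\tilde v_{n-j}-iGb+O(N^{-2-r}).
$$
Set $y=\tilde v_n-\frac2n\sum_{0<|j|\le c|n|}\frac{v_j}j\tilde v_{n-j}$, so that $y=\tilde v_n+O(N^{-1-r})$. Then $\dot y=-i\varrho_0y-iGb+O(N^{-2-r})$. Together with \eqref{bdot}, this gives
$$
\frac d{dt}(y\bar b)=-iG|b|^2+O(N^{-2-r}).
$$
Here $G$ is a real constant of size $N^{-3}$, and $|b|\to A_1A_2A_3A_4$ uniformly on $[0,T]$. By \eqref{small}, the error term is negligible. So $y\bar b$ changes on $[0,T]$ by at least a fixed multiple of $N^{-3}T=N^{-r+(r-1)/2}$. But $y\bar b=O(N^{-r})$, which contradicts \eqref{small}. \qed

\subsection{Proof of Theorem \ref{th:1}(2)}
Let $\mathcal O_j$ be the set of data for which $\|v(t)\|_{H^r}>j(1+t)^\gamma$ for some $t\ge0$. It is open, since the flow is continuous in $L^2\times L^2$ and the $H^r$ norm is lower semicontinuous on $L^2$. It is dense by Proposition \ref{pr:growth}, because $\|u_0-u_*\|_{L^2}\lesssim\sum A_j$ and $N^{2\gamma}T^{-\gamma}\to\infty$. Thus $\bigcap_j\mathcal O_j$ is a dense $G_\delta$ set. By part (1), the norm is bounded on bounded time intervals, so \eqref{unb} holds on this set. Proposition \ref{pr:growth} does not change $v_0$, so the argument also works with a smooth $v_0$ held fixed. \qed

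\section{The cascade: preparations}\label{sec:4}
The notation of Section \ref{sec:3} is no longer in force.

\subsection{The averaged equation}
We now excite the modes $\cS=\{\pm1,\pm2,\pm4,\dots,\pm2^J\}$ of $u$. They admit no resonances of the kind used above.

\begin{lemma}\label{le:cubes}
If $l,p,q\in\cS$ and $l^3+p^3+q^3=n^3$ with $n\in\Z$, then two of $l,p,q$ add up to zero.
\end{lemma}
\begin{proof}
Dividing by the smallest one, we may assume that $|l|\ge|p|\ge q=1$. If $p=-1$, we are done. If $p=1$, then $n^3-l^3=2$, so $l=-1$. Let $|p|\ge2$. Then $|p|^3$ divides $n^3-1$, hence $n-1$, because $n^2+n+1$ is odd. If $n=1$, then $l=-p$. Otherwise $|n|\ge|p|^3-1$, and $n\ne l$ by parity. Then $|p|^3+1\ge|n^3-l^3|\ge\frac34(|p|^3-1)^2$, which is false.
\end{proof}

Given $A_k=A_{-k}\ge0$, consider the equation
\begin{equation}\label{av}
V_\tau=-\sum_{k\in\cS,\,k>0}A_k^2\,\p_x|\psi_k(V)|^2=\p_x\nabla\sum_{k\in\cS,\,k>0}\frac{A_k^2}k\la_k(V).
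\end{equation}
It is an ODE with a Lipschitz vector field on the ball $\|V\|_{L^2}<\rho_0$. It conserves $\|V\|_{L^2}$, as the $\la_k$ are translation invariant. The next result is a nonlinear version of Kato's adiabatic theorem \cite{Ka}.

\begin{proposition}\label{pr:av}
Let $V$ solve \eqref{av} with $\|V(0)\|_{L^2}<\rho_0/2$, and let $\tau_1>0$. Suppose that
$$
\Delta=\Big\|U_0-\sum_{k\in\cS}A_k\psi_k(V(0))\Big\|_{H^1}+\|v_0-V(0)\|_{L^2}+\ve^2
$$
is sufficiently small. Then the solution of \eqref{dsw} with data $(\ve U_0,v_0)$ satisfies
$$
\|v(t)-V(\ve^2t)\|_{L^2}\le C\Delta,\qquad0\le t\le\tau_1/\ve^2,
$$
where $C$ depends only on $J$, the $A_k$ and $\tau_1$.
\end{proposition}

\begin{proof}
By continuity of the flow, we may take the data smooth. Write $u=\ve U$ and $U=\sum_{k\in\cS}a_k\psi_k(v)+h$. Here $h=QU$, and $Q=Q(v)$ is the spectral projection of $M_v$ onto the modes outside $\cS$. By \eqref{H1}, $U$ is bounded in $H^1$. Hence $\|\dot v\|_{L^2}\lesssim\ve^2$ and, by \eqref{adot}, $\dot a_k=i\la_ka_k+O(\ve^2)$.

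We have $h_t=iM_vh-\ve^2\,dQ(v)[UU_x]U$. The last term is trilinear and bounded on $H^1$, and $(dQ)\psi_k=-Q\,d\psi_k$ for $k\in\cS$. Thus
$$
h_t=iM_vh+\ve^2\sum_{l,p,q\in\cS}a_la_pa_q\,f_{lpq}(v)+O_{H^1}(\ve^2\|h\|_{H^1}),
$$
with $f_{lpq}$ in the range of $Q$. By Lemma \ref{le:cubes}, $\la=\la_l+\la_p+\la_q$ is at distance at least $\frac12$ from the spectrum of $M_v$ on that range. So
$$
g_{lpq}=-i(\la-M_v)^{-1}f_{lpq}=-iM_v^{-1}(\la M_v^{-1}Q-1)^{-1}f_{lpq}
$$
is an $H^1$ valued function of $v\in L^2$, bounded together with its derivative. The function $\tilde h=h-\ve^2\sum a_la_pa_qg_{lpq}$ satisfies $\tilde h_t=iM_v\tilde h+O_{H^1}(\ve^2\|\tilde h\|_{H^1}+\ve^4)$. Since $M_v$ is self-adjoint,
$$
\frac d{dt}\dpr{\tilde h}{\tilde h}_v\lesssim\ve^2\|\tilde h\|_{H^1}^2+\ve^4\|\tilde h\|_{H^1}.
$$
Hence $\|h\|_{H^1}\lesssim\Delta$ for $t\le\tau_1/\ve^2$.

Up to errors $O(\ve^2\Delta)$, we may now drop $h$ in $\dot v=-\ve^2UU_x$ and in \eqref{adot}. Then $\dot v$ and $\frac d{dt}|a_k|^2$ become $\ve^2$ times finite sums of quadratic and quartic monomials $\prod a_{l_i}$, with coefficients smooth in $v$. If $\sum l_i^3\ne0$, then $|\sum\la_{l_i}|\ge\frac12$, and integration by parts shows that the term contributes $O(\ve^2)$ over the whole interval. By Lemma \ref{le:cubes}, the remaining terms in \eqref{action} are real multiples of $|a_k|^2|a_l|^2\re\int\bar ff_x=0$, where $f=\psi_l\bar\psi_k$. So $|a_k|^2=A_k^2+O(\Delta)$. Consequently $v(\tau/\ve^2)$ satisfies the integral form of \eqref{av} up to $O_{L^2}(\Delta)$, and Gronwall's inequality concludes.
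\end{proof}

\subsection{Choice of the amplitudes}
Take $A_{2^j}^2=\frac124^j\theta_j$, and let $J\to\infty$. By \eqref{coeff}, the linear part of \eqref{av} becomes the multiplier $-in\mathfrak c(n)$, with phase speed
$$
\mathfrak c(n)=\sum_{j\ge0}\theta_j\,g(2^{-j}n),\qquad g(x)=\frac{x^2}{x^4-3x^2+9}.
$$

\begin{proposition}\label{pr:design}
There are a positive integer $n_0$ and a bounded positive sequence $\theta_j$ with the following properties. On $\cD=\{\pm2^jn_0:j\ge0\}$ we have $\mathfrak c(n)=n_0$. Uniformly in $i\geq0$,
\begin{equation}\label{gap}
|n(\mathfrak c(n)-n_0)|\gtrsim2^i\qquad\text{for all nonzero }n\in2^in_0\Z\setminus\cD .
\end{equation}
\end{proposition}

The proof is in Appendix \ref{app:B}. We fix these choices, and restrict to $2\pi/n_0$ periodic $V$. In the frame moving with speed $n_0$, the limit of \eqref{av} is
\begin{equation}\label{lim}
V_\tau=LV+F(V),\qquad (LV)_n=-in(\mathfrak c(n)-n_0)V_n,\qquad F=\sum_{d\ge2}F_d .
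\end{equation}
Here $F_d$ is a symmetric $d$-linear Fourier multiplier. By \eqref{taylor}, its symbol satisfies
\begin{equation}\label{symb}
|\mathfrak f_d(n_1,\dots,n_d)|\le C^d\sum_{k=1,2,4,\dots}k^{3-d}\frac{|n|}{k+|n|}\prod_{i=1}^d\frac1{k+|n_i|},\qquad n=\sum n_i .
\end{equation}

\subsection{Multilinear estimates}
Let $\si=\frac9{10}$. Let $X$ and $Y$ consist of the real, mean zero, $2\pi/n_0$ periodic elements of $\cA^{-\si}$ and $\cA^0$, respectively. Note that $\|V\|_X\lesssim\|V\|_{L^2}$. Solutions of \eqref{lim} are understood in the Duhamel sense in $X$.

\begin{lemma}\label{le:multi}
The form $F_2$ is bounded from $X\times X$ to $X$ and from $X\times Y$ to $Y$. The map $F-F_2$ is analytic from a ball of $X$ to $Y$. If $z$ has spectrum in $\cD$, and $V,V'$ are small in $X$, then
\begin{gather}
\|F_2(z,h)\|_X\lesssim\sup_n|z_n/n|\ \|h\|_X,\label{lac}\\
\|F(V)-F(V')\|_{\cA^1}\lesssim\big(\|V\|_{\cA^{1-\si}}+\|V'\|_{\cA^{1-\si}}\big)\|V-V'\|_{\cA^{1-\si}}.\label{lip1}
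\end{gather}
\end{lemma}

\begin{proof}
For $d\ge3$, \eqref{symb} gives $|\mathfrak f_d|\le C^d\prod|n_i|^{-\si}$. For $d=2$, let $n_+\ge n_-$ be the numbers $|n_1|,|n_2|$. Since $\frac{|n|}{k+|n|}\le(|n|/k)^\alpha$, we have
\begin{equation}\label{f2}
|\mathfrak f_2|\lesssim_\alpha|n|^\alpha n_+^{-1}n_-^{-\alpha},\qquad0<\alpha<1 .
\end{equation}
The choice $\alpha=\si$ gives the bound on $X\times X$. The choice $\alpha=1-\si$ gives $|\mathfrak f_2|\lesssim n_+^{-\si}$, hence the bound on $X\times Y$. These symbol bounds and $|n|\le d\max|n_i|$ give \eqref{lip1}.

For \eqref{lac}, we need $\sum_{n_1\in\cD}|n_1||n|^{-\si}|\mathfrak f_2(n_1,n_2)|\lesssim|n_2|^{-\si}$. If $|n_1|\le2|n_2|$, use $\alpha=\si$ to bound the summand by $C|n_1|^{1-\si}|n_2|^{-1}$. If $|n_1|>2|n_2|$, use $\alpha=1-\si$ to bound it by $C|n_1|^{1-2\si}|n_2|^{\si-1}$. Both series are geometric, with sum $O(|n_2|^{-\si})$.
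\end{proof}

\section{The cascade: construction}\label{sec:5}

\subsection{Reduction to a dyadic system}
Let $\Pi$ be the Fourier projection onto $\cD$, and put $B(z)=\Pi F_2(z,z)$. We first eliminate the other modes to any finite order.

\begin{lemma}\label{le:slow}
Let $m\ge2$. There are analytic maps $W,E,\mathcal R$ from a ball of $\Pi X$ to $Y$, with $E=\Pi E$, which commute with translations and vanish to the orders $2$, $3$ and $m+1$, respectively. If $z_\tau=B(z)+E(z)$, then $V=z+W(z)$ satisfies $V_\tau=LV+F(V)+\mathcal R(z)$.
\end{lemma}

\begin{proof}
We take $W=W_2+\dots+W_m$, with $W_d$ homogeneous of degree $d$ and $\Pi W_d=0$. Let $W_2=-L^{-1}(1-\Pi)F_2(z,z)$. For $n_1,n_2\in\cD$, the sum $n_1+n_2$ is a multiple of $n_-$. By \eqref{gap} and \eqref{f2}, the symbol of $W_2$ is $O(n_+^{-\si}n_-^{-1})$, so $W_2$ maps into $Y$.

For any such $W$ with values in $Y$, Lemma \ref{le:multi} shows that $\tilde F(z)=F(z+W(z))-F_2(z,z)$ maps into $Y$ and vanishes to third order. Put $E=\Pi\tilde F$. As $L\Pi=0$, the defect is
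$$
\mathcal R=dW(z)[B+E]-(1-\Pi)\tilde F-\sum_{d=3}^mLW_d .
$$
The part of degree $d$ in the first two terms takes values in $(1-\Pi)Y$, and involves only $W_2,\dots,W_{d-1}$. By \eqref{gap}, $L^{-1}$ is bounded on $(1-\Pi)Y$. So we can choose the $W_d$ successively to cancel these parts.
\end{proof}

If $\Phi$ is one of these maps and vanishes to order $d$, then $\p_x\Phi(z)=d\Phi(z)[z_x]$, and so
\begin{equation}\label{tame}
\|\Phi(z)\|_{\cA^1}\lesssim\|z\|_X^{d-1}\|z\|_{\cA^{1-\si}} .
\end{equation}

From now on, we identify $z\in\Pi X$ with the sequence $(z_j)_{j\ge0}$ for which $iz_j$ is the Fourier coefficient at $2^jn_0$. The only triads in $\cD$ are $(n,n,-2n)$. By \eqref{coeff}, the coefficient of $V_n^2V_{-2n}$ in the Hamiltonian is $-n^{-2}(\frac56\mathfrak c(n)-\frac13\mathfrak c(2n))=-n_0/(2n^2)$. After replacing $z$ by $\mu z$ and setting $t=1+\mu\tau$, the reduced equation becomes
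\begin{equation}\label{dy}
\dot z_j=2^{1-j}z_{j-1}^2-2^{-j}\bar z_jz_{j+1}+E_j^\mu(z),\qquad z_{-1}=0,
\end{equation}
where $E^\mu(z)=\mu^{-2}E(\mu z)$. Let $e_j=(\sum_{i\le j}|z_i|^2)^{1/2}$. If $e_j=0$, then $z$ has period $2\pi/(2^{j+1}n_0)$, and so does $E(z)$. The mean value theorem therefore gives, for bounded $z$ and small $\mu$,
\begin{equation}\label{E}
\|E^\mu(z)\|_Y\lesssim\mu\|z\|_X^3,\qquad\sum_{i\le j}|E^\mu_i(z)|\lesssim\mu\|z\|_X^2\,e_j .
\end{equation}

\subsection{An infinite cascade for the dyadic system}

\begin{proposition}\label{pr:dy}
For small $\mu$, \eqref{dy} has a solution on $[1,\infty)$ with
$$
|z_j(t)|\le\min(2,\,120\cdot2^j/t),\qquad\|z(t)\|_{\cA^1}\lesssim t,\qquad\|z(1)+2\sin n_0x\|_{\cA^1}\lesssim\mu .
$$
\end{proposition}

\begin{proof}
Write $z_j=x_j+iy_j$. We prescribe the real parts at the initial time and the imaginary parts, which are unstable, at the final time. Keep only the modes $j\le J$, set the others to zero, and multiply $E^\mu$ by a parameter $\vartheta\in[0,1]$. On $[1,T]$, $T=2^J$, impose
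\begin{equation}\label{bvp}
x(1)=(1,0,\dots,0),\qquad y(T)=0 .
\end{equation}
Write $|z|_\alpha=\sum2^{j\alpha}|z_j|$, $R=120$ and $\eta_0=10^{-4}$. We claim that, if a solution of \eqref{bvp} satisfies
\begin{equation}\label{boot}
e_j\le\min(2,R2^j/t),\qquad |y_j|\le\eta_0e_j,\qquad x_j\ge-\eta_0e_j,\qquad |y(1)|_1\le1
\end{equation}
for all $j\le J$ and $t\in[1,T]$, then it satisfies these inequalities strictly. All constants below are independent of $J$, $\vartheta$ and $\mu$. Note that $e_j\geq e_0>0$, since $|\dot z_0|\lesssim|z_0|$ by \eqref{E}. Also, \eqref{boot} gives $\|z\|_X\lesssim t^{-\si}$ and $2^{-j}x_{j+1}\ge-2\eta_0R/t$.

\textbf{Step 1: the imaginary parts.} We have
\begin{equation}\label{y}
\dot y_j=2^{2-j}x_{j-1}y_{j-1}+2^{-j}x_{j+1}y_j-2^{-j}x_jy_{j+1}+\vartheta\operatorname{Im}E_j^\mu .
\end{equation}
Let $S^2=\sum2^{-j}y_j^2$. This is the weight used in \cite{BFM} to prove uniqueness for the real dyadic model. The off-diagonal terms cancel, and
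$$
S\dot S=\sum4^{-j}x_{j+1}y_j^2+O(\mu t^{-2.7}S)\ge-\frac{2\eta_0R}tS^2-C\mu t^{-2.7}S .
$$
Integrating backward from $S(T)=0$, we get $|y_j|\lesssim2^{j/2}\xi$, where $\xi=\mu t^{-1.7}$. With \eqref{E}, it follows that
\begin{align}
\dot x_j&=2^{1-j}x_{j-1}^2-2^{-j}x_jx_{j+1}+O(\xi e_j),\qquad\dot y_j=2^{-j}x_{j+1}y_j+O(\xi e_j),\label{xy}\\
e_j\dot e_j&=-2^{-j}\big[(x_j^2-y_j^2)x_{j+1}+2x_jy_jy_{j+1}\big]+O(\xi e_j^2).\label{e}
\end{align}
By \eqref{boot} and \eqref{e}, $\dot e_j/e_j\le4\eta_0R/t+C\xi$. So $\chi=|y_j|/e_j$ satisfies $\dot\chi\ge-6\eta_0R\chi/t-C\xi$ almost everywhere, and $\chi(T)=0$. As $6\eta_0R<0.1$, we conclude that $|y_j|\lesssim\mu e_j$.

\textbf{Step 2: negative real parts.} Suppose that $x_j(t_1)=0$ and $x_j<0$ on $(t_1,t_2]$. On this interval $|z_j|\le2\eta_0e_j$, so $j\ge1$ and $e_j\le2e_{j-1}$. Similarly $-x_{j+1}\le4\eta_0e_{j-1}$. Because $x_j<0$, the main term in \eqref{e} for $e_{j-1}$ is nonnegative, and $\dot e_{j-1}\ge-C\xi e_{j-1}$. Hence, on $[t_1,t_2]$,
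$$
e_{j-1}(t)\le2e_{j-1}(t_2)\le R2^j/t_2 .
$$
Now \eqref{xy} gives $\frac d{dt}|x_j|\le\frac{4\eta_0R}{t_2}|x_j|+C\xi\,e_{j-1}(t_2)$, so $|x_j(t_2)|\lesssim\mu e_{j-1}(t_2)$. Thus $x_j\ge-C\mu e_j$ at all times.

\textbf{Step 3: decay.} By \eqref{e} with $j=J$, we have $e_j\le e_J\le\sqrt2\,e^{C\mu}<2$. Put $f_j=2^{-j}e_j$ and $b_j=2^{-j}x_j$. Suppose that $f_j(t_*)=R/t_*=:\rho$ for some $j$ and $t_*$. Then $t_*\ge60\cdot2^j$, so $j<J$ and $I=[\frac34t_*,t_*]\subset[1,T]$. On $I$, all the $f_i$ are at most $\frac43\rho$, and all the $b_i$ are at least $-C\mu\rho$. Moreover,
$$
\frac d{dt}f_j^2=-4b_j^2b_{j+1}+O(\mu\rho^3),\qquad\dot b_{j+1}=\tfrac12b_j^2-2b_{j+1}b_{j+2}+O(\mu\rho^2).
$$
The first equation gives $f_j^2\ge(1-C\mu)\rho^2$ on $I$. Therefore $b_j^2=f_j^2-\frac14f_{j-1}^2+O(\mu\rho^2)\ge\rho^2/2$. The second equation now gives $\dot b_{j+1}\ge\rho^2/5-3\rho b_{j+1}$. Since $|I|=30/\rho$, integration yields $\int_Ib_{j+1}\ge1$. By the first equation, $f_j^2$ then decreases on $I$ by at least $(2-C\mu)\rho^2$. This is impossible, as $f_j^2\le\frac{16}9\rho^2$.

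\textbf{Step 4: regularity.} We have $|B(z)|_1\le3e_J^2$ and, by \eqref{tame}, $|E^\mu|_1\lesssim\mu t^{-2\si}|z|_{1-\si}$. Hence $|z(t)|_1\lesssim t$. As $|z_j|\le2$, it follows that $|z|_\alpha\lesssim t^\alpha$ for $0<\alpha<1$. By \eqref{y} and Step 1,
$$
|\dot y|_1\lesssim\xi\,|z|_{1/2}+\mu t^{-2\si}|z|_{1-\si}\lesssim\mu t^{-1.2}.
$$
So $|y(1)|_1\lesssim\mu$, and the claim is proved.

\textbf{Step 5: existence.} Let $\mathcal O$ be the set of $(\vartheta,q)\in[0,1]\times\R^{J+1}$ for which the solution with $z(1)=(1,0,\dots,0)+iq$ exists on $[1,T]$ and satisfies \eqref{boot} strictly. This set is bounded and relatively open. By the claim, the continuous map $(\vartheta,q)\mapsto y(T)$ has no zeros on its relative boundary.

For $\vartheta=0$, Step 1 gives $S\equiv0$, so the only possible zero is $q=0$. The corresponding solution is real and nonnegative, with $e_J=1$. Step 3, applied at the first time $t_*$ of equality, shows that $(0,0)\in\mathcal O$. This zero is nondegenerate, because the derivative of $q\mapsto y(T)$ is the solution operator of the linear system \eqref{y}. By homotopy invariance of the Brouwer degree, there is a zero in $\mathcal O$ with $\vartheta=1$.

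Finally, let $J\to\infty$. By Step 4 and the Arzel\`a-Ascoli theorem, a subsequence converges in $Y$, locally uniformly in $t$. The limit is the required solution, since $(1,0,0,\dots)$ represents $-2\sin n_0x$.
\end{proof}

\subsection{Proof of Theorem \ref{th:2}}
With $V(\tau)=\mu w(1+\mu\tau)$, equation \eqref{lim} becomes
\begin{equation}\label{w}
w_t=\mu^{-1}Lw+F^\mu(w),\qquad F^\mu(w)=\mu^{-2}F(\mu w).
\end{equation}
Let $z$ satisfy the first bound of Proposition \ref{pr:dy}, and let $w,w'$ be within $1/t$ of $z(t)$ in $X$. By Lemma \ref{le:multi}, for small $\mu$,
\begin{equation}\label{lip}
\|F^\mu(w)-F^\mu(w')\|_X\le\frac{C_0}t\|w-w'\|_X .
\end{equation}
The constant $C_0$ does not depend on $\mu$, or on the order $m$ in Lemma \ref{le:slow}. So we may fix $p=\max(2C_0,5)$, then $m$ with $\si(m+1)\ge p+1$, and then take $\mu$ small and $z$ from Proposition \ref{pr:dy}.

The function $w_a=z+\mu^{-1}W(\mu z)$ solves \eqref{w} up to the defect $\mathcal R^\mu=\mu^{-2}\mathcal R(\mu z)$. By Lemma \ref{le:slow} and \eqref{tame},
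$$
\|w_a-z\|_X\lesssim\mu t^{-2\si},\quad\|w_a-z\|_{\cA^1}\lesssim\mu,\quad\|w_a\|_{\cA^{1-\si}}\lesssim t^{1-\si},\quad\|\mathcal R^\mu\|_{\cA^1}\lesssim\mu^4t^{-p}.
$$
We remove the defect by integrating from infinity, a device which goes back at least to \cite{Me}. Consider the equation
$$
h(t)=-\int_t^\infty e^{(t-t')L/\mu}\big[F^\mu(w_a+h)-F^\mu(w_a)-\mathcal R^\mu\big](t')\,dt'
$$
on the set of $h\in C([1,\infty);X)$ with $\|h(t)\|_X\le\mu^3t^{-p}$ and $\|h(t)\|_{\cA^1}\le\mu$. This set is complete for the norm $\sup_tt^p\|h(t)\|_X$. The group $e^{tL}$ is isometric on every $\cA^\alpha$. By \eqref{lip}, the right-hand side is a contraction with constant $\frac12$, and it preserves the first bound. By interpolation, $\|h\|_{\cA^{1-\si}}\le\|h\|_X^{9/19}\|h\|_{\cA^1}^{10/19}\le\mu^{3/2}t^{-2}$. So, by \eqref{lip1}, the integrand is $O(\mu^{3/2}t'^{-1.9})$ in $\cA^1$, and the second bound is preserved too.

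The fixed point gives an exact solution $w=w_a+h$ of \eqref{w}, with
\begin{equation}\label{decay}
\|w-z\|_X\le\frac1{2t},\qquad\|w(t)\|_X\lesssim t^{-\si},\qquad\|w(1)+2\sin n_0x\|_{\cA^1}\lesssim\mu .
\end{equation}
Let $\tilde w$ be the solution with $\tilde w(1)=-2\sin n_0x$. By \eqref{lip}, $\|\tilde w-w\|_X\lesssim\mu t^{C_0}$ for as long as this difference is below $\frac1{2t}$. Hence $\|\tilde w(t)\|_X\lesssim t^{-\si}$ for $t\le\mu^{-2\gamma_0}$, where $2\gamma_0=1/(C_0+2)$.

We now return to \eqref{dsw}. Let $V$ be the solution of \eqref{lim} given by $w$ or $\tilde w$, on a finite interval $[0,\tau_1]$ where these bounds hold. Let $V^J$ solve \eqref{av}, in the moving frame, with $V^J(0)=V(0)$. It is $2\pi/n_0$ periodic by uniqueness, and it stays small in $X$ by conservation of the $L^2$ norm. By \eqref{symb}, the nonlinear parts of \eqref{av} are Lipschitz on a ball of $X$, uniformly in $J$, and they converge pointwise to $F$. The linear groups are isometric and converge strongly. Duhamel's formula and Gronwall's inequality give $V^J(\tau_1)\to V(\tau_1)$ in $X$.

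Take $v_0=V(0)$. Choose $J$ large, and then a trigonometric polynomial $U$ close to $\sum A_k\psi_k(v_0)$ in $H^1$. The norms are translation invariant, so Proposition \ref{pr:av} gives, for all small $\ve$ and $T=\tau_1/\ve^2$,
$$
\Big(\sum_{|n|\le M}|v_n(T)|^2\Big)^{1/2}\le M^\si\|v(T)\|_{\cA^{-\si}}\le C\mu\Big(\frac M{1+\mu\tau_1}\Big)^\si .
$$
On the other hand, $\|v(T)\|_{L^2}^2=\|v_0\|_{L^2}^2+O(\ve^2)$, by \eqref{cons} and \eqref{H1}. For part (1), use $w$ and take $\tau_1$ large. For part (2), use $\tilde w$ and take $1+\mu\tau_1=\mu^{-2\gamma_0}$. A translation by $\pi/n_0$, and the replacement of $2\mu$ by $\mu$, give the statement. \qed

\subsection{Proof of Corollary \ref{cor:1}}
The solutions in Theorem \ref{th:2}(2) are smooth and global by Lemma \ref{le:smooth}, and they reach $\|v\|_{H^r}\ge\frac12\mu^{1-\gamma_0r}$. Letting $\mu\to0$ proves the last assertion.

For any $r>0$, we use the symmetry $(u,v)\mapsto N^2(u,v)(N^3t,Nx)$, $N\in\mathbb N$, as in \cite{CKSTT}. It multiplies the $H^r$ norm by $N^{2+r}$. Take $\mu=\delta n_0^{-r}N^{-2-r}$. The rescaled solution has $\|v_0\|_{H^r}=\delta/\sqrt2$, and it reaches $\|v\|_{H^r}\ge\frac12\delta n_0^{-r}\mu^{-\gamma_0r}$. Choose first $N$ large, and then $\ve$ small. \qed

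\appendix

\section{Proof of Proposition \ref{pr:res}}\label{app:A}
We use the classical conics on the Fermat cubic surface, cut out by planes through one of its lines. Let $L$ be a large integer, and $x\in[\frac32,\frac74]$. Define $\kappa$ by
$$
\kappa_1=x,\qquad\kappa_2=1-x,\qquad\kappa_3+\kappa_4=-L^{-2},\qquad\kappa_3-\kappa_4=Y>0,
$$
where, with $X=2x-1$,
$$
Y^2-L^2X^2=\tfrac13(L^2-L^{-4})=:C_L .
$$
This relation is equivalent to $\sum\kappa_i^3=0$. As $L\to\infty$, we have $\kappa_3\sim-\kappa_4\sim L$, and $R(\kappa)\to1-\frac1{x(x-1)}$ uniformly in $x$. The limit changes sign at its only zero $\phi=\frac{1+\sqrt5}2$. So we can choose $x=x_L\to\phi$ with $R(\kappa)=0$.

In the limit $n=1$, $\kappa_1\kappa_2=-1$ and $\kappa_1^2+\kappa_2^2=3$. Therefore
$$
d_1\to\frac{1-\phi}4+\frac2{9\phi^4-3\phi^2+1}<-0.15+0.04<0,\qquad d_2\to\frac\phi4+\omega_{1-\phi}(1)>0 .
$$
Also $\nu_n(\kappa_1)+\nu_n(\kappa_2)\to\frac14$. We compute the limit of $\kappa_3^2G$. The pair $\{1,2\}$ contributes $-\frac1{12}$, because $\kappa_1^3+\kappa_2^3=-(\kappa_3+\kappa_4)(\kappa_3^2-\kappa_3\kappa_4+\kappa_4^2)$. The four mixed pairs together contribute $-2\cdot\frac14$. The pair $\{3,4\}$ contributes nothing, because $\nu_n(q)=-\frac1{3q}+O(|q|^{-3})$. Hence $\kappa_3^2G\to-\frac7{12}$, and (2) holds for large $L$.

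Suppose that $\sum m_i\kappa_i=0$, with $\sum|m_i|\le8$ and $L$ large. Since $\kappa_3$ is large, $m_3=m_4$. Since $\phi$ is irrational, $m_1=m_2=0$. Then $m_3L^{-2}=0$. This proves (1).

Fix such an $L$, and parametrize the conic by $t=Y+LX$, so that $Y-LX=C_L/t$. The components of $t\kappa(t)$ are polynomials in $t$ of degree at most two, with rational coefficients. Let $q_0$ be a common denominator, and let $t_*>0$ correspond to the chosen point. By Dirichlet's theorem, there are integers $a,b$ with $b\to\infty$ and $|a/b-t_*|\le b^{-2}$. The vector $\mathbf k=q_0ab\,\kappa(a/b)$ is integral and lies on the cubic surface. It equals $N\kappa(t_*)+O(1)$, with $N=q_0b^2t_*$. \qed

\section{Proof of Proposition \ref{pr:design}}\label{app:B}
Let $\Theta(x)=\sum_{j\in\Z}g(2^{-j}x)$. Then $\Theta(2x)=\Theta(x)$, and $g(3/x)=g(x)$ gives $\Theta(3)=\Theta(1)=:c_*$. As a function of $x^2$, $\Theta$ is meromorphic on the torus $\mathbb C^*/4^{\Z}$, with just two simple poles, $3e^{\pm i\pi/3}$. So it takes each value exactly twice. In particular, $\Theta-c_*$ vanishes only at $x^2=1$ and $x^2=9$, and these zeros are simple. By scaling,
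\begin{equation}\label{Theta}
x\,|\Theta(x)-c_*|\gtrsim\operatorname{dist}(x,\,2^{\Z}\cup3\cdot2^{\Z}),\qquad x>0 .
\end{equation}
Writing $\theta_j=1+\delta_j$, we have
$$
\mathfrak c(x)=\Theta(x)-\epsilon(x)+\sum_{j\ge0}\delta_jg(2^{-j}x),\qquad\epsilon(x)=\sum_{j<0}g(2^{-j}x)=O(x^{-2}).
$$
We want $\mathfrak c(3\cdot2^i)=c_*$ for all $i\ge i_0$. The Laurent series $\sum_mg(3\cdot2^m)\zeta^m$ converges for $\frac14<|\zeta|<4$. Choose $\beta\in(1,2)$ so that it has no zero on $|\zeta|=2^\beta$. The sequence $a_m=2^{\beta m}g(3\cdot2^m)$ then has a convolution inverse $b\in\ell^1(\Z)$. We must find $\tilde\delta_j=2^{\beta j}\delta_j$, supported in $j\ge0$, with
$$
(a*\tilde\delta)_i=2^{\beta i}\epsilon(3\cdot2^i),\qquad i\ge i_0 .
$$
If $f\in\ell^\infty$ is supported in $i\ge i_0$, and $i_0$ is large, then
$$
\|a*(\mathbf 1_{j\ge0}\,(b*f))-f\|_{\ell^\infty}\le\|a\|_{\ell^1}\sum_{m<-i_0}|b_m|\,\|f\|_{\ell^\infty}\le\tfrac12\|f\|_{\ell^\infty}.
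$$
A Neumann series therefore gives a solution with $\|\tilde\delta\|_{\ell^\infty}\le C2^{(\beta-2)i_0}\le\frac12$. For this solution, $\mathfrak c(x)=\Theta(x)+O(x^{-\beta})$ for $x\geq1$, uniformly in $i_0$.

Let $n_0=3\cdot2^{i_0}$. A positive $n\in2^in_0\Z\setminus\cD$ has the form $3\cdot2^jm$, with $j\ge i+i_0$ and $m\ge3$ odd. Its distance to $2^{\Z}\cup3\cdot2^{\Z}$ is at least $2^j$. By \eqref{Theta}, $n|\mathfrak c(n)-c_*|\ge C^{-1}2^{i+i_0}-C$, which is at least $2^i$ if $i_0$ is large. It remains to multiply all the $\theta_j$ by $n_0/c_*$. \qed

\end{document}
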